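\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}

\begin{document}

\title{Covariant Quantization and Equivalence\\ of 3D Spinning String and Superstring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We quantize the Ramond-Ramond sector of the closed spinning string and the ${\cal N}=2$ Green-Schwarz superstring in three spacetime dimensions (3D) with manifest Lorentz covariance and no conformal anomaly. The wavefunction depends on an auxiliary null direction and is parallel for a connection whose curvature is the usual Lorentz anomaly. In 3D this connection is flat and its holonomy is the anyonic phase. At every massive level the two BRST cohomologies carry the same unitary super-Poincar\'e representation, which is the one found in light-cone gauge. We use the covariant theory to prove that irrational spins occur at a set of levels of density one.
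\end{abstract}

\section{Introduction}

Light-cone quantization of a string breaks Lorentz invariance outside the critical dimension \cite{GGRT}, unless the spacetime dimension is $D=3$ \cite{MT1,Curtright}. Mezincescu and Townsend showed that the 3D Green-Schwarz (GS) superstring \cite{GS} then has a super-Poincar\'e invariant spectrum containing anyons, with irrational spins at level 3 \cite{MT1,MT2}. Mezincescu, Routh and Townsend subsequently proved that the Ramond-Ramond sector of the closed 3D spinning string, or ``Ramond string'', has the same light-cone spectrum as the ${\cal N}=2$ GS superstring \cite{MRT}.

That equivalence is a statement about two gauge-fixed theories. In conformal gauge both strings have a conformal anomaly. Moreover, their Fock spaces contain only integer and half-integer spins, whereas a covariant description of an irrational spin needs infinitely many components \cite{JN,Ply}. It was suggested in \cite{MRT} that there should nevertheless be a Lorentz covariant prescription, special to $D=3$, with no conformal anomaly. How to recover the light-cone spectrum covariantly was left open.

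Here we construct such a prescription and prove the equivalence within it. The wavefunction is allowed to depend on a null direction $n$. For each $n$, a term of order $\hbar$ built from $\log(n\cdot\partial X)$ cancels the conformal anomaly. A further constraint $\nabla\Psi=0$ makes $n$ pure gauge, where $\nabla$ is an explicit connection on the sphere $S^{D-2}$ of null directions that commutes with the BRST charge. Our results are as follows.
\begin{enumerate}
\item For the Ramond string in $D\ge3$, the connection is flat on physical states if and only if $D=3$ or $D=10$.
\item For $D=3$, at every massive level, the covariant wave equations of the Ramond string and of the GS superstring define isomorphic unitary representations of the universal cover of the ${\cal N}=2$ super-Poincar\'e group. The masses, helicities and multiplicities are those of the light-cone theory, and the supercharges are covariant operators in both formulations. On a state of helicity $s$, the holonomy of $\nabla$ around the circle of null directions is $e^{-2\pi is}$.
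\item The set of levels at which irrational spins occur has density one.
\end{enumerate}
The last result concerns the light-cone spectrum too, but its proof uses an integrality property of the covariant helicity operator.

Several ingredients are known. The term $\partial^2\log\partial X^+$ appears in the semi-light-cone quantization of the 10D GS superstring by Berkovits and Marchioro \cite{BM}; see also \cite{KY}, and \cite{PS} for a related term in effective string theory. Kunitomo and Mizoguchi used it for $D=4,6$, where they constructed BRST-invariant Lorentz generators and found that their algebra is anomalous \cite{KM}. Baba, Ishibashi and Murakami gave a non-covariant conformal-gauge description of non-critical spinning strings, using the superfield that we call $(\phi,\rho)$ \cite{BIM}. We therefore claim no novelty for the BRST charges at fixed $n$. Auxiliary null directions are the light-cone harmonics of Sokatchev \cite{Sok}, and Nikitin observed that a dynamical light-cone axis moves the Lorentz anomaly into a gauge algebra \cite{Nik}. A different 3D quantization, due to Ramos, has manifest Euclidean invariance but gives integer spins \cite{Ramos}. Covariant relations between the classical spinning string and superstring are discussed in \cite{Uvarov}. To our knowledge, the connection on the BRST complex and its three consequences above are new.

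We begin with the Ramond string in general dimension and then specialize to $D=3$. We next treat the GS superstring and construct the supercharges, before turning to the irrational spins. Only free strings are considered.

\section{Covariant Ramond string}

We use the oscillators of \cite{MRT}, with a mostly-plus metric and string tension $T$:
\be
[\alpha^m_j,\alpha^n_k]=j\,\delta_{j+k}\,\eta^{mn},\qquad
\{d^m_j,d^n_k\}=\delta_{j+k}\,\eta^{mn},\qquad
\alpha_0^m=p^m/\sqrt{4\pi T}.
\ee
The $d_0^m$ act on an irreducible graded Clifford module. We display only one chirality. The closed string is the graded tensor product of two, with the same $p$ and the same $n$, and its BRST charge, connection and spin operators are sums of the two chiral ones.

The operators
\be
L_j=\frac12\sum_k :\!\alpha_{j-k}\cdot\alpha_k+k\,d_{j-k}\cdot d_k\!:\,,\qquad
G_j=\sum_k\alpha_k\cdot d_{j-k}
\ee
obey the Ramond algebra with $c=3D/2$:
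\begin{gather}
[L_j,L_k]=(j-k)L_{j+k}+\tfrac{c}{12}j^3\delta_{j+k},\qquad
[L_j,G_k]=(\tfrac j2-k)G_{j+k},\nonumber\\
\{G_j,G_k\}=2L_{j+k}+\tfrac c3j^2\delta_{j+k}.\label{alg}
\end{gather}
For a field $f(z)=\sum_kf_kz^{-k}$ we write $\partial=z\,d/dz$ and $\langle f\rangle=f_0$. The field has weight $h$ if $[L_j,f]=z^j(\partial+hj)f$. The fields $\alpha^m(z)$ and $\psi^m(z)=\sum_k d_k^mz^{-k}$ have weights $1$ and $\frac12$, and
\be\label{Gfree}
[G_j,\alpha^m]=\partial(z^j\psi^m),\qquad \{G_j,\psi^m\}=z^j\alpha^m .
\ee

\subsection{Anomaly-free constraints}

Let $n$ be a null vector with $n\cdot p>0$, and set $a=n\cdot\alpha(z)$ and $\chi=n\cdot\psi(z)$. Since $n^2=0$, all modes of these fields (anti)commute. We define functions of $a$ by expanding about the number $a_0>0$. In any mode of the resulting series, only finitely many monomials act non-trivially on a given state, so the mode is a well-defined operator with no ordering ambiguity.

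The same is true if one factor of $e\cdot\alpha$ or $e\cdot\psi$ is included, where $e\cdot n=0$. Commutators of $L_j$ and $G_j$ with all such expressions are given by the Leibniz rule.

Now define
\be\label{phirho}
\phi=\log a+\frac{\chi\,\partial\chi}{a^2},\qquad
\rho=\frac{2\,\partial\chi}{a}-\frac{\chi\,\partial a}{a^2}.
\ee
These transform as a linear dilaton and its superpartner:
\begin{align}
[L_j,\phi]&=z^j(\partial\phi+j),& [G_j,\phi]&=z^j\rho,\nonumber\\
[L_j,\rho]&=z^j(\partial+\tfrac j2)\rho,& \{G_j,\rho\}&=z^j(\partial\phi+2j).\label{dil}
\end{align}
The first relation holds because $\chi\partial\chi/a^2$ has weight zero. The second is the sum of
\be
[G_j,\log a]=z^j\,\frac{\partial\chi+j\chi}{a},\qquad
\Big[G_j,\frac{\chi\partial\chi}{a^2}\Big]=z^j\Big(\frac{\partial\chi-j\chi}{a}-\frac{\chi\partial a}{a^2}\Big).
\ee
The other two follow from these by using $[L_j,G_0]=\frac j2G_j$ and $\{G_j,G_j\}=2L_{2j}$.

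We take the quantum constraints to be
\be\label{hat}
\hat L_j=L_j+\kappa j^2\phi_j,\qquad \hat G_j=G_j-2\kappa j\rho_j .
\ee
The added terms (anti)commute among themselves, so (\ref{dil}) gives
\begin{align}
[\hat L_j,\hat L_k]-[L_j,L_k]&=\kappa(j-k)(j+k)^2\phi_{j+k}+2\kappa j^3\delta_{j+k},\nonumber\\
[\hat L_j,\hat G_k]-[L_j,G_k]&=-2\kappa(\tfrac j2-k)(j+k)\rho_{j+k},\nonumber\\
\{\hat G_j,\hat G_k\}-\{G_j,G_k\}&=2\kappa(j+k)^2\phi_{j+k}+8\kappa j^2\delta_{j+k}.\label{shift}
\end{align}
Thus the hatted operators obey (\ref{alg}) with $c$ replaced by $c+24\kappa$. This has the critical value $15$ when
\be
\kappa=\frac{10-D}{16}.
\ee
With this choice the standard BRST charge
\be
Q(n)=\sum_j\big(c_{-j}\hat L_j+\gamma_{-j}\hat G_j\big)+(\text{terms cubic in ghosts})
\ee
is nilpotent. Our conventions are $\{b_j,c_k\}=[\gamma_j,\beta_k]=\delta_{j+k}$. The ghost vacuum has ghost number zero and is annihilated by $b_j,\beta_j$ for $j\ge0$ and by $c_j,\gamma_j$ for $j>0$.

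We work throughout on the subspace annihilated by $b_0$ and by $\{Q,b_0\}$. Since $\hat L_0=L_0$, these conditions do not involve $n$. They imply that both chiralities have the same level $N$, ghosts included, and that
\be
M^2\equiv-p^2=8\pi TN .
\ee
For given $p$ and ghost number, this subspace is finite-dimensional.

\subsection{The connection}

Rescaling $n$ shifts $\phi$ by a constant and leaves $\rho$ unchanged, so $Q$ depends only on the direction of $n$. Consider a variation $\delta n=e$, with $e\cdot n=0$, and write $U=\delta\phi$ and $V=\delta\rho$. By varying (\ref{dil}) we learn that $U$ and $V$ have weights $0$ and $\frac12$, and that
\be
[G_j,U]=z^jV,\qquad\{G_j,V\}=z^j\partial U .
\ee
We define an operator-valued one-form $\cA$, and a connection, by
\be\label{conn}
\cA(e)=\kappa\,\big\langle U\,\partial\phi+V\rho\big\rangle,\qquad \nabla=d+\cA .
\ee
Here $d$ is the exterior derivative with respect to $n$. The form $\cA$ is scale invariant and $\cA(n)=\kappa\langle\partial\phi\rangle=0$, so it is defined on the sphere of null directions.

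The zero mode of a total derivative vanishes, and $V\rho$ has weight one. Hence
\begin{align}
[L_j,\cA(e)]&=\kappa\big\langle\partial(z^jU\partial\phi)+j^2z^jU\big\rangle=\kappa j^2U_j=\delta\hat L_j,\nonumber\\
[G_j,\cA(e)]&=\kappa\big\langle z^j(V\partial\phi-\partial U\rho)+z^j(\partial U\rho-V\partial\phi-2jV)\big\rangle\nonumber\\
&=-2\kappa jV_j=\delta\hat G_j .\label{parallel}
\end{align}
Since $e\cdot n=0$, the operator $\cA(e)$ also commutes with $\phi$ and $\rho$. We conclude that
\be
[\nabla,Q]=dQ+[\cA,Q]=0 .
\ee

Our wave equations, for a wavefunction $\Psi(p,n)$ of ghost number zero, are therefore
\be\label{wave}
Q\Psi=0,\qquad\nabla\Psi=0,\qquad\Psi\sim\Psi+Q\Xi\quad(\nabla\Xi=0).
\ee
They are manifestly Lorentz covariant: a Lorentz transformation acts linearly on $p$, $n$ and the oscillators, and no direction is preferred. The terms proportional to $\kappa$ are of relative order $\hbar$. Without them we have the usual constraints, together with a constraint that sets to zero the momentum conjugate to $n$.

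\subsection{Cohomology and curvature}\label{coh}

We first compute the cohomology of $Q$ at fixed $n$, by the standard filtration method \cite{FGZ,Pol}. Choose light-cone components such that $a=\alpha^+$ and $u\cdot v=u^+v^-+u^-v^++\mathbf u\cdot\mathbf v$.

Assign degree $+1$ to $\alpha^-_k$ $(k\ne0)$ and to all $d_k^-$, degree $-1$ to $\alpha^+_k$ $(k\neq0)$ and to all $d^+_k$, and degree zero to all other modes. Let $\cT$ be the space generated by the transverse oscillators from those ground states that are annihilated by $d_0^-$, with the ghosts in their vacuum. We give it degree zero. It is the light-cone Fock space, and we denote by $\Pi$ the projection onto it along the other monomials.

The $\kappa$-dependent terms in $Q$ have negative degree. The part of $Q$ of highest degree is
\be
Q_1=a_0\sum_{j\ne0}c_{-j}\alpha^-_j+a_0\sum_j\gamma_{-j}d^-_j .
\ee
Each summand acts on its own pair of variables, one commuting variable $u$ and one anticommuting variable $v$, as a non-zero multiple of $v\,\partial/\partial u$ or of $u\,\partial/\partial v$. In either case its cohomology consists of the constants. Hence the cohomology of $Q_1$ is $\cT$.

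Now any $Q$-closed state can have its highest component removed by adding a $Q$-exact state, unless that component represents a non-zero element of $\cT$. Conversely, every $t\in\cT$ can be completed to a $Q$-closed state by adding terms of negative degree, since $Q_1$ has no cohomology at ghost number $1$. This completion is not exact for $t\ne0$, since $Q_1$ has no cohomology at ghost number $-1$. All these procedures terminate, by finite-dimensionality. We have thus identified the cohomology of $Q$ with $\cT$, and looking at highest components gives the following rule.

\begin{quote}\em
Let $O$ preserve the complex and (anti)commute with $Q$. If $O$ has no part of positive degree, then it acts on the cohomology $\cT$ as $\Pi O_0$, where $O_0$ is its part of degree zero.
\end{quote}

As a first application, we compute the curvature $F$ of $\nabla$. Take two orthonormal transverse vectors $e_1,e_2$, which requires $D\ge4$. All the fields occurring in $\cA(e_1)$ (anti)commute with all those in $\cA(e_2)$, so
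\be
F(e_1,e_2)=d\cA(e_1,e_2)=-2\kappa\,\big\langle U_1\partial U_2+V_1V_2\big\rangle .
\ee
The degree-zero parts of $U_i$ and $V_i$ are $\alpha^i/a_0$ and $2\partial\psi^i/a_0$, and the other parts have negative degree. The curvature therefore acts on physical states as
\be\label{curv}
F(e_1,e_2)=\frac{10-D}{8a_0^2}\sum_k\big(k\,\alpha^1_{-k}\alpha^2_k+4k^2\,d^1_{-k}d^2_k\big).
\ee
We recognize the light-cone Lorentz anomaly \cite{GSW}. For $D\neq10$ it is non-zero at every level $N\ge1$, as one sees by acting on $(\alpha^2_{-1})^N|0\rangle$, and it obstructs the equation $\nabla\Psi=0$. For $D=10$ we have $\cA=0$. For $D=3$ the null directions form a circle, and $\nabla$ is necessarily flat. This proves the first of our results.

\subsection{The 3D Ramond string}\label{3D}

We now set $D=3$, so that $\kappa=7/16$, and take $N\ge1$. We parametrize the null directions by
\be
n(\theta)=\tfrac1{\sqrt2}(-1,\cos\theta,\sin\theta),\qquad\theta\in\mathbb R .
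\ee
No periodicity in $\theta$ is imposed. The universal cover of the Lorentz group acts on this line, and hence on the solutions of (\ref{wave}).

For timelike $p$ of positive energy, $n\cdot p>0$ for all $\theta$. The equation $\nabla\Psi=0$ is then a regular linear ordinary differential equation, with a unique solution for each $\Psi(p,0)$. The solutions of (\ref{wave}) at momentum $p$, modulo gauge transformations, are therefore in one-to-one correspondence with the level-$N$ states of $\cT$.

It remains to find the action of the little group. In the rest frame its generator is $S-i\partial_\theta$, where $S=S^{12}$ rotates the oscillators. On solutions this becomes
\be\label{J}
J=S+i\cA_\theta,\qquad [J,Q]=0 .
\ee
We evaluate it at $\theta=0$, where $\alpha^\pm=(\alpha^1\pm\alpha^0)/\sqrt2$. From now on $\alpha_k$ and $d_k$ without a vector index denote the single transverse component. In the rest frame $\alpha_0=0$ and $a_0=\sqrt N$. We have
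\be
S=\tfrac{1}{\sqrt2}\big(S^{+2}+S^{-2}\big),\qquad
S^{\pm2}=-i\sum_{k\ne0}\frac1k\,\alpha^\pm_{-k}\alpha_k-i\sum_kd^\pm_{-k}d_k .
\ee

Both $S^{+2}$ and $\cA_\theta$ have negative degree, but $S^{-2}$ has degree $+1$. To remove it we introduce
\be\label{Y}
Y=-\frac i{a_0}\Big(\sum_{k\ne0}\frac1k\,b_{-k}\alpha_k+\sum_k\beta_{-k}d_k\Big).
\ee
The degree $+1$ part of $\{Q,Y\}$ is $S^{-2}$, so the rule of section \ref{coh} applies to $J-\{Q,Y\}/\sqrt2$, which has the same action on cohomology as $J$.

Consider the degree-zero part of $\{Q,Y\}$, acting on $\cT$. The longitudinal and ghost parts of the constraints take us out of $\cT$ and are removed by $\Pi$. The terms in which $Q$ acts on $\alpha_k$ or $d_k$ survive only through the contractions $b_{-k}c_k$ and $\beta_{-k}\gamma_k$, and these multiply $\alpha_0=0$. What remains is
\be\label{symbol}
J\big|_{\cT}=\frac{i}{\sqrt{2N}}\Big(\sum_{k\ne0}\frac1k\,\bL_{-k}\alpha_k+\sum_k\bG_{-k}d_k\Big),
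\ee
where $\bL_k$ and $\bG_k$ are the transverse parts of $L_k$ and $G_k$. The last sum vanishes, as in \cite{MRT}, by antisymmetry:
\be\label{id}
\sum_k\bG_{-k}d_k=\sum_{j\ne0}\alpha_j\sum_kd_{-k-j}d_k=0 .
\ee
We arrive at
\be\label{K}
J\big|_{\cT}=-\frac{K}{\sqrt{2N}},\qquad
K=\sum_{k=1}^\infty\frac ik\big(\alpha_{-k}\bL_k-\bL_{-k}\alpha_k\big).
\ee

The Casimir $\Lambda={\cal P}\cdot{\cal J}$ equals $-M$ times the rest-frame rotation generator. Adding the two chiralities, we find that it and the helicity $s=\Lambda/M$ are
\be\label{Lambda}
\Lambda=\sqrt{4\pi T}\,(K+\tilde K),\qquad s=\frac{K+\tilde K}{\sqrt{2N}} .
\ee
This is exactly the light-cone result of \cite{MRT}. As $K$ is hermitian for the positive inner product on $\cT$, the induced Poincar\'e representation is unitary.

For a solution of helicity $s$ we have $(S-i\partial_\theta)\Psi=-s\Psi$, up to exact terms. The closed-string operator $S$ has integer eigenvalues, so
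\be\label{hol}
\Psi(\theta+2\pi)=e^{-2\pi is}\,\Psi(\theta)
\ee
in cohomology. The fractional spin is thus the holonomy of $\nabla$, and the dependence on $\theta$ supplies the infinitely many components that it requires.

\section{Covariant equivalence to the 3D GS superstring}

We write $n^m=\lambda^\alpha\gamma^m_{\alpha\beta}\lambda^\beta$ for a commuting Majorana spinor $\lambda$, with the $\gamma^m$ normalized so that $\lambda=(\cos\frac\theta2,\sin\frac\theta2)$ gives $n(\theta)$. The fermionic gauge invariance of the GS action may be fixed covariantly by requiring each of the two spinor coordinates to take the form $\Theta=\lambda\vartheta$. This is the semi-light-cone gauge \cite{BM,KM}, with a variable null direction.

Every bilinear $\bar\Theta\Gamma^md\Theta$ is now proportional to $n^m$, so the quartic terms of the action drop out. In conformal gauge, each chirality is described by the free field $\alpha^m$ and one periodic free fermion $\xi\propto\sqrt a\,\vartheta$, subject to Virasoro constraints. The spin term in the Lorentz Noether charge is proportional to $\vartheta^2=0$, so $\xi$ is a Lorentz scalar. With $\{\xi_j,\xi_k\}=\delta_{j+k}$, the constraints are
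\be
L_j=\frac12\sum_k:\!\alpha_{j-k}\cdot\alpha_k+k\,\xi_{j-k}\xi_k\!:\,,
\ee
and the central term in $[L_j,L_{-j}]$ is $\frac7{24}j^3-\frac16j$.

We now repeat the previous construction without the fields $\psi^m$:
\be\label{GSdata}
\phi=\log a,\qquad\hat L_j=L_j+\kappa j^2\phi_j,\qquad
\cA=\kappa\langle d\phi\,\partial\phi\rangle,\qquad\kappa=\tfrac{15}{16}.
\ee
By the first line of (\ref{shift}), the central term becomes $\frac16(13j^3-j)$. This cancels that of the $(b,c)$ ghosts, including the term linear in $j$. Hence $Q^2=0$ with zero intercept, and again $M^2=8\pi TN$. The first line of (\ref{parallel}) shows that $[\nabla,Q]=0$, so we may impose the wave equations (\ref{wave}).

The computations of sections \ref{coh} and \ref{3D} apply after deleting all terms containing $d^\pm$, $\beta$ or $\gamma$, and replacing $d_k$ by $\xi_k$ in $\bL_k$. The cohomology is the Fock space of $(\alpha_k,\xi_k)$. The rotation generator is given by (\ref{symbol}) without its last sum, and hence by (\ref{K}). Therefore the identification
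\be\label{ident}
\xi_k\leftrightarrow d_k
\ee
of the two cohomologies in the rest frame intertwines the actions of the little group. It extends uniquely to a Poincar\'e-equivariant unitary map between the two spaces of solutions of (\ref{wave}).

\subsection{Spacetime supersymmetry}

Let $e$ be the unit vector $(0,-\sin\theta,\cos\theta)$, and put $y=e\cdot\alpha(z)$ and $\zeta=e\cdot\psi(z)$. For the two strings we define
\be\label{q}
q_{\rm GS}(\lambda)=\big\langle\sqrt a\,\xi\big\rangle,\qquad
q_{\rm R}(\lambda)=\Big\langle\zeta\,e^{\phi/2}-\frac{y\,\chi}{\sqrt a}\Big\rangle .
\ee
These are zero modes of fermionic DDF operators \cite{DDF,BF}. Both are homogeneous of degree one in $\lambda$. They are Lorentz covariant, because the orientation fixes $e$ up to $e\to e+{\rm const}\times n$, and this shift leaves $q_{\rm R}$ unchanged.

Both operators anticommute with $Q$. They (anti)commute with the $\kappa$-dependent terms, and $q_{\rm GS}$ is the zero mode of a field of weight one. For $q_{\rm R}=\langle W\rangle$, equation (\ref{Gfree}) gives
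\be
\{G_j,\chi/\sqrt a\}=z^je^{\phi/2},\qquad [G_j,\zeta\chi/\sqrt a]=-z^jW .
\ee
Applying $G_j$ again, we find that $\{G_j,W\}=-\partial(z^j\zeta\chi/\sqrt a)$, which has no zero mode.

By the rule of section \ref{coh}, either operator acts on $\cT$ as $\sqrt{a_0}\,d_0$, once we make the identification (\ref{ident}). By covariance, $q(\lambda)^2=\frac12a_0$ on physical states for every $\lambda$.

We claim that $q(\lambda)$ is {\em linear} in $\lambda$ on physical states, when different values of $\lambda$ are compared using $\nabla$. By homogeneity, this is the statement that $(\nabla_\theta^2+\frac14)q=0$. In the rest frame, covariance gives $\partial_\theta q=-i[S,q]$, so $\nabla_\theta q=-i[J,q]$. In view of (\ref{K}), we must show that
\be\label{goal}
[K,[K,d_0]]=\tfrac N2\,d_0 .
\ee
From $[\bL_k,d_0]=-\frac k2d_k$, $[\bL_k,\bG_0]=\frac k2\bG_k$ and $[\alpha_k,\bG_0]=kd_k$ we obtain
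\be
[K,d_0]=-\tfrac i2\bG_0,\qquad
[K,\bG_0]=\tfrac i2\sum_{k\ne0}\big(\alpha_{-k}\bG_k-2d_{-k}\bL_k\big).
\ee
The commutator of $\bG_0$ with (\ref{id}) shows that the last sum would vanish if the $k=0$ term were included. That term is $-2Nd_0$. Hence $[K,\bG_0]=iNd_0$, which proves (\ref{goal}).

It follows that the spinor
\be
{\cal Q}_\alpha=(4\pi T)^{1/4}\Big(\frac{\partial q}{\partial\lambda^\alpha}+[\cA_\alpha,q]\Big)
\ee
is parallel on cohomology, where $\cA=\cA_\alpha d\lambda^\alpha$. It therefore acts on the physical solutions of (\ref{wave}). Since $\lambda^\alpha{\cal Q}_\alpha=(4\pi T)^{1/4}q(\lambda)$ squares to $\frac12n\cdot p$ for all $\lambda$, we have
\be
\{{\cal Q}_\alpha,{\cal Q}_\beta\}=\gamma^m_{\alpha\beta}\,p_m .
\ee
The other chirality provides a second supercharge that anticommutes with the first. In the rest frame, the components of ${\cal Q}_\alpha$ are the same real multiples of $d_0$ and $\bG_0$ for both strings. They are hermitian, and (\ref{ident}) intertwines them. This completes the proof of our second result.

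\section{Irrational spins at almost all levels}

We first need one eigenvalue of $K$ at level 3. Separating the dependence on $d_0$, we have
\be
K=\Omega+\tfrac i2d_0\bG_0 .
\ee
The commutators just computed show that $\Omega$ commutes with $d_0$ and $\bG_0$. The second term has square $N/8$ and anticommutes with $d_0$, so it takes both values $\pm\sqrt{2N}/4$ on every eigenspace of $\Omega$.

The level-3 states with an even number of fermionic oscillators are created by $\alpha_{-3}$, $\alpha_{-1}^3$, $\alpha_{-2}\alpha_{-1}$ and $d_{-2}d_{-1}$, and have squared norms $3,6,2,1$. The hermitian operator $\Omega$ is odd in $\alpha$, so it exchanges the span of the first two with that of the last two. It is determined by
\be
\Omega\,\alpha_{-3}|0\rangle=\big(\tfrac{7i}2\alpha_{-2}\alpha_{-1}-\tfrac i2d_{-2}d_{-1}\big)|0\rangle,\qquad
\Omega\,\alpha_{-1}^3|0\rangle=-\tfrac{9i}2\alpha_{-2}\alpha_{-1}|0\rangle .
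\ee
Its characteristic polynomial is $t^4-15t^2+\frac9{16}$, with roots $\frac{\sqrt6}{4}(\pm3\pm\sqrt{11})$.\footnote{This makes 32 of the 64 closed-string supermultiplets at level 3 irrational, whereas 56 is quoted in \cite{MT3}. We rely only on the computation given here.} Thus $K$ has an eigenvalue
\be\label{mu}
\mu=\sqrt6\,\big(1+\tfrac14\sqrt{11}\big),\qquad\mu^2=\tfrac{81}8+3\sqrt{11}.
\ee
We shall prove the following statement.

\begin{quote}\em
For all but finitely many primes $\ell$ modulo which $11$ is not a square, every level $N\ge3$ with $N\equiv3\pmod\ell$ contains states of irrational spin.
\end{quote}

\subsection{Integrality}

We use one chirality of the covariant GS string. Rescale the light-cone components so that $a_0=1$ and $\alpha_0^-=-N$. Then (\ref{J}) and (\ref{K}) show that $K$ is the action on cohomology of
\be\label{Kcov}
{\cal K}=-S^{-2}-N\,S^{+2}-\tfrac{15i}{16}\,\big\langle\alpha\,\partial a/a^2\big\rangle .
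\ee
View states as polynomials in $x_k=\alpha_{-k}$, $w_k=\alpha^-_{-k}$, $a_{-k}$ and the fermionic and ghost creation operators. For $k>0$ we have $\alpha_k=k\,\partial/\partial x_k$ and $a_k=k\,\partial/\partial w_k$, and similarly for $\alpha^-_k$. The factors of $1/k$ in $S^{\pm2}$ cancel, and $j^2\phi_j=-j(\partial a/a)_j$. Hence ${\cal K}$ and $Q$ are differential operators with coefficients in $\mathbb Z[i,1/\sqrt2][N]$. This integrality is hidden in the light-cone formula (\ref{K}).

Let $\ell\ge5$, and fix a prime above $\ell$ in the field of algebraic numbers. Below, ``integral'' and ``$\equiv$'' refer to this prime. The eigenvalues of $K$ are among those of ${\cal K}$, so they are integral. Write $N=3+r$ with $\ell\,|\,r$. Since $\partial x_1^r/\partial x_1\equiv0$, multiplication by $x_1^r$ intertwines the level-3 operators ${\cal K}$ and $Q$ with those at level $N$, modulo $\ell$.

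To make use of this we need suitable representatives of cohomology classes. These are provided by the DDF operators \cite{DDF,BF}
\be
\sA_k=\langle\alpha E_k\rangle,\qquad\sB_k=\langle\sqrt a\,\xi E_k\rangle,\qquad
E_k=z^k\exp\Big(-k\sum_{j\ne0}\frac{a_j}{j}z^{-j}\Big),
\ee
which are understood to shift $\alpha_0^-$ by $k$. They commute with the $L_j$ and with $\phi$, and hence (anti)commute with $Q$. Their degree-zero parts are $\alpha_k$ and $\xi_k$.

Acting with them on a ground state, we construct a level-3 state $\Psi_3$. Acting on a dual ground state, we construct a level-3 linear functional $\Phi_3$. We can choose these so that
\be\label{data}
Q\Psi_3=0,\qquad\Phi_3Q=0,\qquad\Phi_3\Psi_3=1,\qquad{\cal K}\Psi_3=\mu\Psi_3+Q\Xi
\ee
for some $\Xi$. The state $\Psi_3$ contains no $w_k$, and $\Phi_3$ vanishes on any monomial containing an $a_{-k}$. We discard the finitely many $\ell$ for which $\Psi_3$, $\Phi_3$ or $\Xi$ is not integral. At level $N$ we define
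\be
\Psi=\sA_{-1}^{\,r}\Psi_3,\qquad\Phi=\Phi_3\,\sA_1^{\,r}/r!\,,
\ee
which satisfy $Q\Psi=0$ and $\Phi Q=0$ exactly.

On states with no $w_k$, and with no $x_k$ for $k>3$, we have
\be
\sA_{-1}=x_1+B,\qquad B=\sum_{j=1}^3g_{j+1}\alpha_j,\qquad
\sum_jg_jz^j=\exp\Big(-\sum_{j>0}\frac{a_{-j}}jz^j\Big).
\ee
The polynomials $g_2,g_3,g_4$ are integral because $\ell\ge5$. The commutator $[B,x_1]=g_2$ commutes with both $B$ and $x_1$, so $(x_1+B)^\ell\equiv x_1^\ell+B^\ell$. Also $B^\ell\equiv0$, because $(\partial/\partial x_j)^\ell\equiv0$. Therefore $\Psi$ is integral and
\be\label{Psi}
\Psi\equiv x_1^r\Psi_3 .
\ee

Similarly, on functionals that vanish on monomials containing an $a_{-k}$, we have
\be
\sA_1=\frac{\partial}{\partial x_1}+C,\qquad C=\sum_{j\ge1}h_{j+1}x_j,\qquad
\sum_jh_jz^{-j}=\exp\Big(-\sum_{j>0}z^{-j}\frac{\partial}{\partial w_j}\Big).
\ee
Thus $\Phi$ is the coefficient of $t^r$ in
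\be
\Phi_3\,e^{tC}\,e^{t\,\partial/\partial x_1}\,e^{t^2h_2/2},\qquad
h_2=\frac12\frac{\partial^2}{\partial w_1^2}-\frac{\partial}{\partial w_2}.
\ee
The factor $\Phi_3e^{tC}$ is a polynomial in $t$ of degree at most three, with integral coefficients. The other two factors preserve integrality, because a $k$-th derivative divided by $k!$ does. Hence $\Phi$ is integral.

The $h_j$ with $j>0$ annihilate $x_1^r\Psi_3$, and $\binom{r+k}{k}\equiv1$ for $k\le3$. It follows that
\be\label{pair}
\Phi\Psi\equiv\Phi_3\,\frac1{r!}\frac{\partial^r}{\partial x_1^r}\big(x_1^r\Psi_3\big)\equiv\Phi_3\Psi_3=1 .
\ee

\subsection{Irrationality}

Let $f$ be the characteristic polynomial of $K$ at level $N$; its coefficients are integral. The state $f({\cal K})\Psi$ is $Q$-exact, so $\Phi f({\cal K})\Psi=0$. On the other hand, (\ref{data}) and (\ref{Psi}) imply that $f({\cal K})\Psi\equiv f(\mu)\Psi+Q\Xi'$ for an integral $\Xi'$. Applying $\Phi$ and using (\ref{pair}), we conclude that $f(\mu)\equiv0$. So $K$ has an eigenvalue $\nu\equiv\mu$ at level $N$.

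Choosing this eigenvalue for both chiralities gives a closed-string state of helicity $s=2\nu/\sqrt{2N}$. If $s$ were rational then $\nu^2$ would be rational, and the residue of $\mu^2$ would lie in $\mathbb F_\ell$. By (\ref{mu}), $11$ would then be a square modulo $\ell$. This proves the statement.

The primes modulo which $11$ is not a square form a non-empty union of arithmetic progressions, by quadratic reciprocity. By Dirichlet's theorem, the sum of their reciprocals diverges, even after finitely many are discarded. For any finite set of these primes, the levels for which $N-3$ is divisible by none of them have density $\prod(1-1/\ell)$, and this can be made arbitrarily small. The levels without irrational spins therefore have density zero, which is our third result.

\section{Discussion}

We have given covariant, anomaly-free wave equations for the closed 3D Ramond string and the ${\cal N}=2$ GS superstring, and shown that they describe the same massive supermultiplets. The light-cone theory of \cite{MRT} is recovered by evaluating a solution at one value of $n$. The covariant theory also explains why $D=3$ is exceptional. Cancelling the conformal anomaly produces a connection on $S^{D-2}$. For non-critical $D\ge4$ it has curvature, which is the Lorentz anomaly. For $D=3$ it can have only holonomy, which is fractional spin.

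A corollary of our last result is that this holonomy has infinite order at almost all levels. At these levels the wavefunctions cannot all be made single-valued on any finite cover of the circle. We expect the same at every level $N\ge3$, but have not proved it.

The argument of section \ref{coh} applies also at $N=0$, for any $n$ not parallel to $p$, and gives the massless states of the light-cone theory. The connection is defined only where $n\cdot p\ne0$, so there is no holonomy in this case. For that reason we have stated the global results for massive levels.

We have not shown that our prescription is unique, and it does not cover every light-cone model. For the bosonic 3D string the same construction works with $\kappa=23/24$, and nilpotence of $Q$ then fixes the otherwise arbitrary intercept to be $1/24$. This prevents level matching with a supersymmetric chirality, so the heterotic ${\cal N}=1$ string of \cite{MT1} is not obtained in this way.

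Finally, the constraints and the connection contain inverse powers of $n\cdot p$. The equations (\ref{wave}) are thus covariant but not local in spacetime, and their existence does not settle whether 3D strings can interact.

\end{document}
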